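\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\begin{center}
\Large\textbf{EXACT SPECTRAL AND COUNTING LAWS OF THE MULTIPLICATIVE MODEL OF THE TIME INTERVAL BETWEEN TRADES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Trading activity in financial markets has a power-law distribution and a $1/f^\beta$ spectrum. A random walk of the time between trades with noise $\sigma\tau^\mu$ is a well-known model of both, but its statistics have been obtained from approximations and simulations. We derive them rigorously for the Langevin form of the model and, when $\mu\ge1$, for the discrete iteration itself. We prove the $1/f^\beta$ law with its exact amplitude, which corrects the published one. We also find the tail of the number of trades. For $\mu\le1$, which includes the pure multiplicative model, it is exponential or lighter, contrary to earlier formulas. For $1<\mu<3/2$ it is a power law with the new exponent $\lambda=2+\beta(3-2\mu)/(2\mu-2)$. The empirical values $\beta\simeq0.7$ and $\lambda\simeq3.4$ are obtained together at $\mu=7/6$.
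\end{abstract}

\section{Introduction}

Heavy tails and slowly decaying correlations often appear together in complex systems. In financial markets the number of trades $N$ per fixed time window has a cumulative distribution with exponent $\lambda\simeq3.4$ and a spectrum with slope $\beta\simeq0.7$ \cite{emp,rev}. The aim of this paper is to determine exactly how such exponents are related when the time between trades diffuses multiplicatively.

Kaulakys and Me\v{s}kauskas traced $1/f$ noise to Brownian motion of the interevent time \cite{KM}. Gontis \cite{G} proposed the multiplicative version
\begin{equation}\label{it}
\tau_{k+1}=\tau_k+\gamma\tau_k^{2\mu-1}+\sigma\tau_k^{\mu}\varepsilon_k,\qquad 0\le\tau_k\le1 .
\end{equation}
For $\mu=1$ he obtained $\lambda=1+2\gamma/\sigma^2$ by identifying $N$ with the window length divided by $\tau$, and he found $\beta$ numerically. A perturbative calculation later gave a formula for $\beta$ and an approximate amplitude for $1/2<\beta<2$ \cite{GK,KGA}. The slope was recovered for $0<\beta<2$ from scaling and from an approximate Bessel expansion of the rate equation, and the frequency range was estimated \cite{RK,RKK}. For the counts at $\mu=1$, Gontis and Kaulakys \cite{GK} predicted a crossover to a second power law with a doubled exponent. The review \cite{rev} gives a power law of $N$ for general $\mu$. It notes that the basic rate equation cannot fit both empirical exponents, and that integration over the window steepens the distribution.

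However, these calculations either freeze the interval inside the window or keep only its drift. To our knowledge, neither statistic of the point process has been derived with control of the error. We do this here. The known slope $\beta$ is confirmed, the amplitude is corrected, and for all $\mu<3/2$ the tail of $N$ turns out to differ from the published laws.

\section{Multiplicative time interval model}

The signal is $I(t)=\sum_k\delta(t-t_k)$, where $t_0=0$ and the intervals $\tau_k=t_{k+1}-t_k$ form a stationary sequence with mean $\bar\tau$. Its one-sided power spectral density at $\omega=2\pi f>0$ is
\begin{equation}\label{S}
S(f)=\frac2{\bar\tau}\lim_{h\downarrow0}\sum_{k\in\mathbb Z}\E\,e^{i\omega t_k-h|t_k|}.
\end{equation}
Let $N$ be the number of trades in a window of length $T$ for the time-stationary version of the process. The Palm inversion formula \cite{DV} gives
\begin{equation}\label{palm}
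\bar\tau\Pr(N>n)=\Psi(n)-\Psi(n+1),\qquad \Psi(n)=\E(T-t_n)_+ .
\end{equation}
We use the parameters
\begin{equation}
\nu=\frac{2\gamma}{\sigma^2},\quad m=2\mu-2,\quad p=3-2\mu,\quad \kappa=\nu+1-2\mu,\quad \beta=\frac{\kappa-m}{p},
\end{equation}
and assume $\nu>0$ and $\kappa>0$ throughout. This $\beta$ is the slope proposed in \cite{GK}. We study two forms of (\ref{it}).

In the \emph{Langevin form}, used in earlier analytical work, $t_s=\int_0^sX(s')\,ds'$ and trades occur at integer $s$. Here $X$ is the stationary diffusion on $[0,1]$ with generator
\[
Lg=\tfrac12\sigma^2x^{2\mu}g''+\gamma x^{2\mu-1}g'=\tfrac12\sigma^2x^{1-\kappa}(x^\nu g')',
\]
reflected at $1$, and at $0$ if it gets there. Its stationary density is $\kappa x^{\kappa-1}$, so $\bar\tau=\kappa/(\kappa+1)$. We follow the It\^o convention of \cite{GK}; Lemma 1(b) shows that it is the one selected by (\ref{it}).

In the \emph{iterative form}, considered for $\mu\ge1$, the $\varepsilon_k$ are independent standard normal variables and
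\begin{equation}\label{it2}
\tau^*_{k+1}=\max\{\tau_k/2,\ \tau_k+\gamma\tau_k^{2\mu-1}+\sigma\tau_k^\mu\varepsilon_k\},\qquad \tau_{k+1}=\min\{1,\tau^*_{k+1}\}.
\end{equation}
The maximum keeps the intervals positive. It acts with probability below $e^{-1/(8\sigma^2)}$ per step.

In both forms $\la\cdot\ra$ is the average over the stationary law of the state $x$. The letters $c,C$ denote positive constants. When $\sigma\to0$ we keep $\mu$ and $\nu$ fixed, and the constants do not depend on $\sigma$ or $f$.

For (\ref{it2}) put $\Pi g(x)=\E_xg(\tau_1)$ and $\Pi_*g(x)=\E_xg(\tau_1^*)$. A \emph{cycle} starts at $\tau_0=1$ and ends at the first $\ell\ge1$ with $\tau_\ell=1$. Its overshoot is $\Delta=\tau^*_\ell-1$. Kac's formula reads $\E\sum_{k<\ell}g(\tau_k)=\la g\ra\E\ell$.

The relative step $\tau_1^*/x-1$ is at least $-1/2$. Its first two moments are $\gamma x^m$ and $\sigma^2x^m$ up to $O(\sigma^3x^{3m/2})$, and its $j$th absolute moment is $O(\sigma^jx^{jm/2})$. Suppose that $|x^jg^{(j)}|\le G$ for $j=1,2,3$, where $G(y)\le C(1+y/x)^CG(x)$ for $y\ge x/2$. Taylor's formula then gives
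\begin{equation}\label{tay}
(\Pi_*-1)g=Lg+O(\sigma^3x^{3m/2}G).
\end{equation}
In particular, for complex $b$ with bounded real part,
\begin{equation}\label{pow}
\begin{split}
(\Pi_*-1)x^{-b}&=\tfrac12\sigma^2b(b-\kappa-m)x^{m-b}+R_b(x),\\
|R_b(x)|&\le C|b|(1+|b|)^2\sigma^3x^{3m/2-\re b}.
\end{split}
\end{equation}

\medskip\noindent\textbf{Lemma 1.} \emph{For the iterative form put $M(z)=\la x^{-z}\ra$.}

(a) \emph{If $\mu>1$, then for every $\sigma$ there is a unique stationary law, and $\Pr(\tau_0\le x)\sim c_0x^\kappa$ as $x\to0$, with $0<c_0<\infty$.}

(b) \emph{If $\mu\ge1$ and $\sigma\to0$, there is a unique stationary law, $\E\ell\asymp1/\sigma$, and on each fixed line $\re z<\kappa$}
\begin{equation}\label{M}
M(z)=\frac{\kappa}{\kappa-z}+O\big(\sigma(1+|z|)^2\big).
\end{equation}

Tails of type (a) are known for general chains with asymptotically zero drift \cite{DKW}. We give a direct proof, which also yields (b).

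\medskip\noindent\emph{Proof.} For $m<b<\kappa+m$, Eq.~(\ref{pow}) shows that $(\Pi-1)x^{-b}$ is at most a negative multiple of $x^{m-b}$ near $0$, and is bounded elsewhere. From any interval $[\delta,1]$ the chain jumps to $1$ with probability bounded below. Foster's criterion \cite{MT} gives a unique stationary law, with $M(z)<\infty$ for $z<\kappa$.

We have $\la(\Pi-1)x^{-b}\ra=0$ whenever $M(\re b-m)<\infty$. To see this, cut $x^{-b}$ off smoothly at a scale $\delta\to0$ and use dominated convergence; (\ref{tay}) supplies the bound $Cx^{m-\re b}$. With Kac's formula and $b=z+m$, this identity becomes
\begin{equation}\label{mel}
\tfrac12\sigma^2b(\kappa-z)M(z)=\la R_b\ra+\frac{1-\E(1+\Delta)^{-b}}{\E\ell}.
\end{equation}

(a) The right side is holomorphic for $\re z<\kappa+m/2$. Thus $M$ continues to that half-plane with at most a simple pole at $\kappa$. The Wiener--Ikehara theorem \cite{Kor}, applied to the nondecreasing function $w\mapsto\la x^{-\kappa-1}1_{x\ge e^{-w}}\ra$, and an integration by parts give $x^{-\kappa}\Pr(\tau_0\le x)\to c_0\ge0$.

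If $c_0=0$, there is no pole, and Landau's theorem on the abscissa of convergence gives $M(\kappa+m/4)<\infty$. Take $b=\kappa+5m/4$ and $g=(x^{-b}-\delta^{-b})_+$, with $\delta$ small and not a power of $2$. Then $\Pi g\ge g$ by (\ref{pow}), while $\la\Pi g-g\ra=0$. But the point $2^{-j}\in(\delta,2\delta)$ has positive stationary mass, and $\Pi g>0=g$ there. This is a contradiction.

(b) A Gaussian overshoot is stochastically at most $\gamma+\sigma|\varepsilon_0|$, and the first step of a cycle gives $\E\Delta\ge c\sigma$. Hence $\E\Delta\asymp\sigma$ and $\E\Delta^j=O(\sigma^j)$. Put $c_\sigma=2\E\Delta/(\sigma^2\E\ell)$. Dividing (\ref{mel}) by $\sigma^2b/2$, and using continuity at $b=0$, we get
\[
(\kappa-z)M(z)=c_\sigma+O\big(\sigma(1+|z|)^2(c_\sigma+M(\re z))\big).
\]
At $z=0$ this gives $c_\sigma=\kappa+O(\sigma)$, so $\E\ell\asymp1/\sigma$. For real $z$ it gives $M(z)=O(1)$, and (\ref{M}) follows. $\square$

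\section{Analytical results and discussion}

\subsection{Power spectral density}

Put $(A,B)=(1/p,\ \kappa/p)$ if $p>0$, and $(A,B)=(\kappa/|p|,\ 1/|p|)$ if $p<0$. In both cases $\beta=1+B-A$. Define
\begin{equation}\label{amp}
S_1=\frac{\kappa+1}{|p|^3\sin(\pi\beta/2)}\,\frac{\Gamma(B)^2}{\Gamma(1+A)^2}\left(\frac{p^2\sigma^2}{4\pi}\right)^{\beta-1}.
\end{equation}

\noindent\textbf{Theorem 1.} \emph{Fix $\mu$, $\nu$ and $f_0<1$.}

(a) \emph{In the Langevin form with $\mu<3/2$ and $0<\beta<2$, uniformly for $\sigma^2\le f\le f_0$,}
\[
S(f)=S_1f^{-\beta}\left[1+O\big((\sigma^2/f)^{2-\beta}\big)\right].
\]

(b) \emph{In the Langevin form with $\mu>3/2$ and $0<\beta<1$, $S(f)\sim S_1f^{-\beta}$ as $f\to0$ at fixed $\sigma$.}

(c) \emph{In the iterative form with $1\le\mu<3/2$ and $0<\beta<2$, $S(f)\sim S_1f^{-\beta}$ as $f/\sigma^2\to\infty$ with $f\le f_0$.}

\medskip\noindent\emph{The scaling function.} All three proofs use the equation $Lu+i\omega xu=-1$. As in \cite{RK}, scaling reduces it to Bessel type. Put
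\[
\Omega=2\omega/\sigma^2,\qquad \xi=\Omega x^p,\qquad \zeta=e^{-i\pi/2}\xi/p^2,\qquad D=\xi\,d/d\xi ,
\]
and write $u'=2\sigma^{-2}x^{-1-m}F(\xi)$. The equation is then equivalent to
\begin{equation}\label{ode}
u=\frac{i}{\omega x}\big[1+(\kappa+pD)F\big],\qquad (D-A)(D+B)F-\zeta F=p^{-2}.
\end{equation}
From now on $F$ denotes the particular solution
\[
F(\xi)=\frac1{2\pi i}\int_{\re w=-\beta/2}\hat F(w)\zeta^w\,dw,\qquad
\hat F(w)=\frac{\pi\Gamma(B)}{p^2\Gamma(1+A)}\,\frac{\Gamma(A-w)}{\Gamma(1+B+w)\sin\pi w}.
\]
The integral converges exponentially. It solves (\ref{ode}) because $(w-A)(w+B)\hat F(w)=\hat F(w-1)$ and the residue of $\hat F$ at $-1$ is $-p^{-2}$. Shifting the contour past $w=0$ or $w=-1$ shows that
\begin{equation}\label{Fb}
D^jF=O\big(1/(1+\xi)\big)\qquad\text{for every }j\ge0 .
\end{equation}
On the contour the two Gamma functions of $w$ have equal modulus. Parseval's formula and the integral
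\[
\int_{-\infty}^\infty\frac{e^{\pi y}\,dy}{\sin^2(\pi\beta/2)+\sinh^2\pi y}=\frac1{\sin(\pi\beta/2)}
\]
therefore give
\begin{equation}\label{J}
\begin{split}
&J:=\int_0^\infty\xi^{\beta-1}|F|^2d\xi=\frac{\pi|p|^{2\beta-4}\,\Gamma(B)^2}{2\Gamma(1+A)^2\sin(\pi\beta/2)},\\
&S_1f^{-\beta}=\frac{8(\kappa+1)}{|p|\sigma^2}\,J\,\Omega^{-\beta}.
\end{split}
\end{equation}

\noindent\emph{Proof of (a) and (b).} Let $\cE(u,\varphi)=\frac12\sigma^2\kappa\int_0^1x^\nu u'\varphi'dx$. Put $z=h-i\omega$ and $W_j=zx+2\pi ij$, and let $u_j$ be the finite-energy solution of
\begin{equation}\label{weak}
\cE(u_j,\varphi)+\la W_ju_j\varphi\ra=\la\varphi\ra\qquad\text{for all test functions }\varphi .
\end{equation}
For $j\ne0$ we have $|\operatorname{Im}W_j|\ge2\pi(|j|-f)>0$, so the Lax--Milgram lemma applies. For $j=0$ it applies with the squared norm $\cE(\varphi,\bar\varphi)+\la x|\varphi|^2\ra$, provided that $\la\varphi\ra$ is continuous in this norm. In case (a) this follows from $\la\varphi\ra=\varphi(1)-\int_0^1x^\kappa\varphi'dx$ and $\kappa>m$. In case (b) it follows from $\kappa>1$, which gives $\la1/x\ra<\infty$. The solutions are continuous in $h\ge0$.

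By the Feynman--Kac formula, the Fourier transform of $s\mapsto\E e^{i\omega t_s-h|t_s|}$ at $2\pi j$ is $2\re\la u_j\ra$. This function is continuous and is dominated by $\E e^{-h|t_s|}$. The latter decreases in $|s|$, and is integrable by the case $j=0$, $\omega=0$.

For $j\neq0$, take $\varphi=\bar u_j$ and $\varphi=v_j:=1/W_j$ in (\ref{weak}). This gives $\cE(u_j,\bar u_j)\le\re\la u_j\ra$ and $\la u_j\ra=\la v_j\ra-\cE(u_j,v_j)$. By the Cauchy--Schwarz inequality,
\[
0\le\re\la u_j\ra\le2\re\la v_j\ra+\cE(v_j,\bar v_j)\le Chj^{-2}+C\sigma^2|z|^2j^{-4}.
\]
Poisson summation in (\ref{S}) is thus justified. Letting $h\to0$ and writing $u=u_0$, we obtain
\begin{equation}\label{harm}
S(f)=\frac4{\bar\tau}\,\cE(u,\bar u)+O(\sigma^2f^2).
\end{equation}

By (\ref{weak}), $u$ solves $Lu+i\omega xu=-1$, and its flux $x^\nu u'$ vanishes at $x=0$ and $x=1$. The homogeneous solutions of (\ref{ode}) are $\zeta^{(A-B)/2}$ times $I_{A+B}(2\sqrt\zeta)$ or $K_{A+B}(2\sqrt\zeta)$. Neither vanishes on our ray. For $p>0$ the second has nonzero flux at $x=0$, and for $p<0$ the first has infinite energy. Call the remaining one $F_0$. Then $u$ corresponds to $F_\Omega=F-F(\Omega)F_0/F_0(\Omega)$, and
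\[
\frac4{\bar\tau}\,\cE(u,\bar u)=\frac{8(\kappa+1)}{|p|\sigma^2}\,\Omega^{-\beta}\int\xi^{\beta-1}|F_\Omega|^2d\xi ,
\]
where the integral is over $(0,\Omega)$ if $p>0$ and over $(\Omega,\infty)$ if $p<0$.

For $p>0$ and $\Omega\ge1$, the asymptotics of $I_{A+B}$ give $|F_0(\xi)/F_0(\Omega)|\le Ce^{-c(\sqrt\Omega-\sqrt\xi)}$. With (\ref{Fb}), the integral is $J+O(\Omega^{\beta-2})$. The error in (\ref{harm}) has relative size $O(f^4\Omega^{\beta-2})$, so (a) follows from (\ref{J}). For $p<0$ and $\Omega\to0$, the ratio $F_0(\xi)/F_0(\Omega)$ is bounded by $Ce^{-c\sqrt\xi}$ and tends to zero pointwise. The integral tends to $J$, which proves (b). $\square$

\medskip\noindent\emph{Proof of (c).} Here $\Omega\to\infty$, $\sigma\to0$ and $\Omega\le4\pi/\sigma^2$. Put $\delta=\min(1,2-\beta)$, and fix $\theta\in(0,\beta/2)$ with $\beta-2\theta\le\delta/2$. Then $\Omega^{-2\theta}\le C\sigma^{-\delta}\Omega^{-\beta}$. For one cycle define $Z=\sum_{k<\ell}e^{i\omega t_k}$ and $\psi=\E e^{i\omega t_\ell}$.

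\emph{Step 1: a second moment.} Let $g=x^{-m-p\theta}$. By (\ref{pow}), $(1-\Pi_*)g\ge c\sigma^2x^{-p\theta}$. Summing over a cycle,
\[
c\sigma^2\sum_{k<\ell}\tau_k^{-p\theta}\le\sum_{k<\ell}\big[g(\tau^*_{k+1})-\Pi_*g(\tau_k)\big]+g(1)-g(1+\Delta).
\]
The martingale on the right has variance at most $C\sigma^2M(m+2p\theta)\E\ell$. Since $m+2p\theta<\kappa$, Lemma 1(b) gives
\begin{equation}\label{sec}
\E\Big(\sum_{k<\ell}\tau_k^{-p\theta}\Big)^2\le C\sigma^{-2}\E\ell .
\end{equation}
In particular $\E\ell^2<\infty$.

\emph{Step 2: $|1-\psi|\ge c\sigma$.} It suffices to consider subsequences along which $\omega$ converges. If the limit is positive, note that $t_\ell=1$ with probability at least $1/2$. Hence $\re(1-\psi)\ge(1-\cos\omega)/2\ge c$.

If $\omega\to0$, put $d=\sigma/\sqrt\omega$, so that $\sigma\ll d\ll1$. For $K>2\nu$ the function $g=e^{K(1-x)}-1$ satisfies $\Pi_*g\ge g$ on $[1/2,1]$, and $g\le0$ on $[1,\infty)$. Also $\E[g(\tau_1^*);\tau_1^*<1]\ge c\sigma$. Optional stopping shows that the cycle passes below $1-d$ with probability at least $c\sigma/d=c\sqrt\omega\ge c\sigma$. The overshoot at this passage is of order $\sigma$.

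After the passage, $(1-\tau_k)/d$ converges on the time scale $k\sim1/\omega$ to a standard Brownian motion started at $1$, and each interval lasts $1+o(1)$. So $\omega$ times the remaining duration converges in law to the time at which this motion hits $0$. The characteristic function of that time has modulus $e^{-1}$ at argument $1$. Therefore $\re(1-\psi)\ge c\sigma$.

\emph{Step 3: the spectrum in terms of one cycle.} Apply Kac's formula to the terms $k\ge0$ of (\ref{S}), and separate the trades in the current cycle from the later ones. With $q=\E Z/(1-\psi)$, dominated convergence gives
\begin{equation}\label{cyc}
\frac{\bar\tau\,\E\ell}2\,S(f)=\E|Z|^2+2\re\big(q\,\E\bar Ze^{i\omega t_\ell}\big)=\E\big|Z-q(1-e^{i\omega t_\ell})\big|^2 .
\end{equation}

\emph{Step 4: a martingale approximation.} Let $u$ be given by (\ref{ode}) with the particular solution $F$. Put
\[
v(x)=u(x)+\chi(\omega x),\qquad \chi(y)=\frac1{1-e^{iy}}-\frac iy .
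\]
The function $\chi$ is smooth on $[0,2\pi)$; we cut it off smoothly beyond $\pi(1+f_0)$. Let $\tilde u=u-i/(\omega x)$. Then $Lu=-i\omega x\tilde u$, and $|\tilde u|\le C/(\omega x(1+\xi))$ by (\ref{Fb}). The residual $r=1+e^{i\omega x}\Pi_*v-v$ equals
\[
r=e^{i\omega x}\big[(\Pi_*-1)v-Lu\big]+\big(e^{i\omega x}-1-i\omega xe^{i\omega x}\big)\tilde u,\qquad 0<x\le1 .
\]
Apply (\ref{tay}) to $u$ with $G=C\sigma^{-2}x^{-m}/(1+\xi)$, and use $\omega x/\xi=\sigma^2x^m/2$. This yields
\[
|r|\le C\Big(\frac{\sigma}{1+\xi}+\sigma^2\Big)\le C\sigma^{\delta}\Omega^{-\theta}x^{-p\theta}\le C\sigma^{\delta/2}\Omega^{-\beta/2}x^{-p\theta}.
\]
Telescoping gives $Z=\mathcal M+v(1)(1-e^{i\omega t_\ell})+Y$, where
\begin{align*}
\mathcal M&=\sum_{k<\ell}e^{i\omega t_{k+1}}\big[v(\tau^*_{k+1})-\Pi_*v(\tau_k)\big],\\
Y&=\sum_{k<\ell}e^{i\omega t_k}r(\tau_k)-e^{i\omega t_\ell}\big[v(1+\Delta)-v(1)\big].
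\end{align*}
Since $\E\mathcal M=0$, the variable squared in (\ref{cyc}) is
\begin{equation}\label{three}
\mathcal M+Y-\frac{\E Y}{1-\psi}\,(1-e^{i\omega t_\ell}).
\end{equation}

Put $Q=\sigma^{-2}\Omega^{-\beta}\E\ell$. On $[1,\infty)$ we have $|v'|\le C/\omega$, so the overshoot term of $Y$ has $L^2$ norm $O(\sigma^{-1}\Omega^{-1})$. Thus (\ref{sec}) gives $\E|Y|^2=o(Q)$, and Kac's formula gives $\E Y=o(\sigma^{-1}\Omega^{-\beta/2})$. We also have $\E|1-e^{i\omega t_\ell}|^2\le2|1-\psi|$. The last term of (\ref{three}) therefore has second moment at most $2|\E Y|^2/|1-\psi|$. This is $o(Q)$ by Step 2 and $\E\ell\asymp1/\sigma$.

\emph{Step 5: the main term.} By Taylor's formula, the standard deviation of $v(\tau_1^*)$ given $\tau_0=x$ is
\[
2\sigma^{-1}x^{-m/2}|F(\xi)|+O\big((1+\xi)^{-1}+\sigma\big).
\]
The stationary $L^2$ norm of the error is $O(\Omega^{-\theta}+\sigma)=o(\sigma^{-1}\Omega^{-\beta/2})$.

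Let $\hat G$ be the Mellin transform of $|F|^2$. By (\ref{Fb}), it decays faster than any power on the line $\re w=2\theta$. Mellin inversion and (\ref{M}) give
\begin{align*}
\la x^{-m}|F|^2\ra&=\frac1{2\pi i}\int_{\re w=2\theta}\hat G(w)\Omega^{-w}M(m+pw)\,dw\\
&=\kappa\int_0^1x^{\kappa-m-1}|F|^2dx+O(\sigma\Omega^{-2\theta})\sim\frac{\kappa}{p}J\Omega^{-\beta}.
\end{align*}
Hence $\E|\mathcal M|^2\sim4\kappa JQ/p$. Finally $\bar\tau=M(-1)\to\kappa/(\kappa+1)$, and (c) follows from (\ref{cyc}) and (\ref{J}). $\square$

\medskip
For the pure multiplicative model, Theorem 1 gives $\beta=\nu-1$ and
\[
S_1=\frac{(\beta+1)\Gamma(\beta)^2}{\sin(\pi\beta/2)}\Big(\frac{\sigma^2}{4\pi}\Big)^{\beta-1},\qquad 1<\nu<3 .
\]
In our notation the amplitude of \cite{GK,KGA} is
\[
\frac{(\kappa+1)\Gamma(\beta-1/2)}{p\sqrt\pi\,\sin(\pi\beta/2)}\Big(\frac\gamma\pi\Big)^{\beta-1}.
\]
It agrees with (\ref{amp}) at $\beta=1$, where both equal $2/p$. At $\mu=1$, $\beta=3/2$ the exact value is about $0.62$ times this one. As $\beta\downarrow1/2$ the earlier expression diverges, while (\ref{amp}) stays finite.

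\subsection{Distribution of the trading activity}

For $\mu\le1$ define
\begin{equation}\label{Lam}
\Lambda=\inf_\varphi\ \int_0^\infty y^\nu\varphi'^2dy\,\Big(\int_0^\infty y^\kappa\varphi^2dy\Big)^{p-1},
\end{equation}
over real $\varphi$ with bounded support and $\int_0^\infty y^{\kappa-1}\varphi^2dy=1$. For $\mu=1$, Hardy's inequality gives $\Lambda=\kappa^2/4$. In the Langevin form set $c_0=1$.

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\sigma$, $\gamma$ and $T$, and let $n\to\infty$.}

(a) \emph{In both forms, if $1<\mu<3/2$,}
\begin{equation}\label{tail}
\Pr(N>n)\sim\frac{c_0T}{\bar\tau\,\Gamma(\lambda-1)}\Big(\frac2{\sigma^2m^2}\Big)^{\lambda-1}n^{-\lambda},\qquad \lambda=1+\frac{\kappa}{2\mu-2}.
\end{equation}
\emph{If $\mu\ge3/2$, then $\Pr(N>n)\sim Kn^{-\kappa-1}$ with $0<K<\infty$. For $\mu>3/2$, $K=c_0\kappa T^{\kappa+1}/((\kappa+1)\bar\tau)$.}

(b) \emph{In the Langevin form with $\mu\le1$, we have $\Lambda>0$ and}
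\[
\ln\Pr(N>n)\sim-\tfrac12\sigma^2\Lambda\,T^{2\mu-2}\,n^{3-2\mu}.
\]

(c) \emph{In the iterative form with $\mu=1$, put $U=\max\{1/2,\ 1+\gamma+\sigma\varepsilon_0\}$ and assume $\E\ln U>0$, which holds for small $\sigma$ at fixed $\nu$. Then}
\[
\Pr(N>n)^{1/n}\to\rho:=\min_{b>0}\E U^{-b}<1 .
\]

\noindent\emph{Proof of (a).} Put $a=\min(m,1)$. Fix $b$ with $\max(\kappa,a)<b<\kappa+a$, and let $\theta=b/a>1$. We first show that
\begin{equation}\label{dom}
\E_xe^{-t_n}\le C(n^{1/a}x)^{-b}.
\end{equation}
In the Langevin form take $V=x^{-b}+bx+b\gamma$. Then $V'(1)=0$ and
\[
(L-x)V\le-\tfrac12\sigma^2b(\kappa+m-b)x^{m-b}-x^{1-b}\le-cV^{1-1/\theta}.
\]
In the iterative form take $V=x^{-b}+K_0$. Then $e^{-x}\Pi V-V\le-cV^{1-1/\theta}$; this follows near $0$ from (\ref{pow}), and elsewhere by choosing $K_0$ large.

We now use the standard device for polynomial drift conditions \cite{DFG}. The map $v\mapsto(v^{1/\theta}+cs/\theta)^\theta$ is concave, increasing and nonnegative. It\^o's formula, or Jensen's inequality together with $(1-y)^{1/\theta}\le1-y/\theta$, shows that $e^{-t_s}(V_s^{1/\theta}+cs/\theta)^\theta$ is a supermartingale. Here $V_s$ is $V$ evaluated at the state at step $s$. This proves (\ref{dom}).

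Next, start from $x=y_nn^{-1/a}$ with $y_n\to y>0$. Multiply the state by $n^{1/a}$ and divide the step number by $n$. The rescaled drift and variance converge locally uniformly and the jumps vanish, so the diffusion approximation \cite{EK} applies up to exit from compact subsets of $(0,\infty)$. For $m>1$ the limit is the constant $y$. For $m\le1$ it is the unreflected diffusion $\hat X$ with generator $L$.

By It\^o's formula, $2\hat X^{-m/2}/(\sigma m)$ is a Bessel process of index $-(1+\kappa/m)$. So $\hat X$ reaches infinity at the time at which this process hits zero. By \cite{GY}, that time is distributed as
\begin{equation}\label{H}
H=\frac{2y^{-m}}{\sigma^2m^2\,\mathsf G},\qquad \mathsf G\sim\text{Gamma}(1+\kappa/m).
\end{equation}

Paths with $H<1$ contribute nothing to the limit of $\E_x(T-t_n)_+$. Indeed, suppose the rescaled process exceeds a level $R$ before rescaled time $1-\delta$. By the strong Markov property and (\ref{dom}), such paths contribute at most $C(\delta^{1/a}R)^{-b}$. Let $R\to\infty$ and then $\delta\to0$, using $\Pr(H=1)=0$.

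On the other paths, $t_n$ is $n^{1-1/a}$ times the integral of the rescaled process over $[0,1]$. Therefore
\[
\E_x(T-t_n)_+\to\Phi(y)=\begin{cases}T\Pr_y(H>1),&m<1,\\ \E_y\big[(T-\int_0^1\hat X)_+;\,H>1\big],&m=1,\\ (T-y)_+,&m>1.\end{cases}
\]
By (\ref{dom}), the left side is at most $C\min(1,y_n^{-b})$, and $b>\kappa$. Averaging over the stationary law, with Lemma 1(a), gives
\[
\Psi(n)\sim c_0\,n^{-\kappa/a}\int_0^\infty\kappa y^{\kappa-1}\Phi(y)\,dy .
\]
The integral is finite and positive. For $m>1$ it is $T^{\kappa+1}/(\kappa+1)$. For $m<1$ it is $T(2/(\sigma^2m^2))^{\lambda-1}/\Gamma(\lambda)$, by (\ref{H}) and $\E\mathsf G^{1-\lambda}=1/\Gamma(\lambda)$. The differences in (\ref{palm}) are monotone in $n$. The monotone density theorem \cite{Kor} thus gives $\bar\tau\Pr(N>n)\sim\kappa\Psi(n)/(an)$, which is (a). $\square$

\medskip\noindent\emph{Proof of (b) and (c).} We have
\[
\Psi(n)=\int_0^T\Pr(t_n\le t)\,dt,\qquad \frac{\Psi(n)-\Psi(2n)}n\le\bar\tau\Pr(N>n)\le\Psi(n).
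\]
It is therefore enough to prove the stated rates for $\Pr(t_n\le T)$, for every $T$.

(b) Denote the two integrals in (\ref{Lam}) by $q_1$ and $q_2$. Let $R=2(\kappa+1)q_2/\kappa$ and $g=y^\kappa(1-y/R)_+$. Then $g'\ge\kappa y^{\kappa-1}-(\kappa+1)y^\kappa/R$ and $g^2y^{-\nu}\le R^{p-1}y^{\kappa-1}$. Hence
\[
\frac\kappa2\le\int g'\varphi^2dy=-2\int g\varphi\varphi'dy\le2\big(q_1R^{p-1}\big)^{1/2},
\]
so $\Lambda>0$.

For the upper bound put $e(s)=\inf_{y>0}(\frac12\sigma^2\Lambda y^{1-p}+sy)$. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, supported in $[0,2/3]$ and $[1/3,1]$ respectively. The sum $\sum_i\cE(\chi_i\varphi,\chi_i\varphi)$ exceeds $\cE(\varphi,\varphi)$ by at most $C\la x\varphi^2\ra$. Applying (\ref{Lam}) to $\chi_1\varphi$, we get
\[
\cE(\varphi,\varphi)+(s+C)\la x\varphi^2\ra\ge\min\{e(s),s/3\}\la\varphi^2\ra .
\]
For large $s$, the Feynman--Kac formula and Chebyshev's inequality give $\Pr(t_n\le T)\le e^{(s+C)T-ne(s)}$. For $p=1$ fix a large $s$. For $p>1$ take $s=\frac12(p-1)\sigma^2\Lambda(n/T)^p$. In both cases the bound is $C\exp(-\frac12\sigma^2\Lambda T^{1-p}n^p)$.

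The lower bound is the Donsker--Varadhan change of measure \cite{DoV}. Take a nearly optimal $\varphi$ that is smooth, constant near $0$, and positive up to a simple zero at the end of its support. Put $x_n=T/((1+\delta)q_2n)$. Change the drift so that the process is stationary with density proportional to $\varphi(x/x_n)^2x^{\kappa-1}$. By Girsanov's formula, the relative entropy over $n$ steps is $\frac12\sigma^2q_1nx_n^{1-p}+O(\ln n)$. By scaling and the ergodic theorem, $t_n\to T/(1+\delta)$ in probability under the new law. The entropy inequality gives
\[
\ln\Pr(t_n\le T)\ge-(1+o(1))\,\tfrac12\sigma^2q_1q_2^{p-1}(1+\delta)^{p-1}T^{1-p}n^p .
\]
Letting $\delta\to0$ and optimizing over $\varphi$ proves (b).

(c) Let $b$ be the minimizer. Then $\Pi x^{-b}\le\rho x^{-b}+1$, so there is a stationary law with $\la x^{-b}\ra<\infty$. For any $\delta>0$ and large enough $s$, we have $e^{-sx}\Pi x^{-b}\le(\rho+\delta)x^{-b}$ on $(0,1]$. Hence $\Pr(t_n\le T)\le C(\rho+\delta)^n$.

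Conversely, repeated halving shows that $\tau_0\le e^{-2\delta n}$ has stationary probability at least $ce^{-C\delta n}$. Under the tilt $U^{-b}/\rho$, the variable $\ln U$ has mean zero. So, with probability at least $\frac12\rho^ne^{-b\delta n}$ under the original law, its first $n$ partial sums stay in $[-\delta n,\delta n]$. On these two events $t_n\le ne^{-\delta n}$. Letting $\delta\to0$ proves (c). $\square$

\subsection{Relation between the exponents}

Theorem 2 shows when $N$ may be replaced by $T/\tau$. That replacement predicts the exponent $\kappa+1$, which is correct exactly when $\mu\ge3/2$. The reason is that an interval of size $x$ changes by its own order within about $\sigma^{-2}x^{-m}$ trades, which take a time of about $\sigma^{-2}x^{p}$. For $\mu<3/2$, very short intervals do not persist through the window.

For the pure multiplicative model in the Langevin form,
\[
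\Pr(N>n)=\exp\big[-(\nu-1)^2\sigma^2n/8+o(n)\big],
\]
and the tail of the iteration is exponential as well. Thus neither the exponent $1+\nu$ of \cite{G} nor the doubled exponent $2\kappa+2$ of \cite{GK} describes the tail. Such exponents can only be fits over a finite range of $N$.

For $1<\mu<3/2$ and $0<\beta<2$, both statistics are true power laws. Substituting $\kappa=m+p\beta$ into (\ref{tail}) gives
\begin{equation}\label{rel}
\lambda=2+\beta\,\frac{3-2\mu}{2\mu-2}.
\end{equation}
Every pair $\lambda>2$, $0<\beta<2$ is produced by exactly one pair $(\mu,\nu)$ in this range, with $2\mu-2=\beta/(\lambda-2+\beta)$. The empirical values $\beta=0.7$ and $\lambda=3.4$ give $\mu=7/6$ and $\nu=32/15$.

Equation (\ref{rel}) concerns the far tail. As a rough guide to its onset, (\ref{tail}) and $(T/n)^{\kappa+1}$ are comparable when $n$ is of order $(\sigma^2T^m)^{-1/p}$. A fit to market data should take this crossover into account.

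\section{Conclusions}

We have proved the $1/f^\beta$ law of the multiplicative model of the time between trades, with the exact amplitude (\ref{amp}). For $\mu<3/2$ it holds on the whole band $\sigma^2\ll f\le f_0<1$. We have also determined the tail of the trading activity. It is exponential or lighter for $\mu\le1$, has exponent $1+\kappa/(2\mu-2)$ for $1<\mu<3/2$, and has exponent $\kappa+1$ for $\mu\ge3/2$.

The spectral law is proved for the discrete iteration when $1\le\mu<3/2$, and the tail law when $\mu\ge1$. The remaining cases are proved for the Langevin form only. Pure multiplicativity cannot give a power-law tail of the number of trades, but any exponent $\mu$ between $1$ and $3/2$ does. The two market exponents are then tied by (\ref{rel}), and can be reproduced together without additional terms in the model.

\end{document}
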